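# A short proof of the Egli–Gang friction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Egli and Gang proved that a slow particle coupled to an ideal Bose gas comes to rest, with momentum $O(t^{-1/2-\delta})$ for every $\delta<\delta^*\approx0.66$. We give a short proof for the whole range of exponents, under weaker assumptions on the data. It uses a first-order Taylor expansion, parity, and multiplication of the equation of motion by $t$. We also show that a non-resonance condition, used tacitly in the original proof, is necessary and sufficient for the original statement to hold.

## 1. Introduction

Let $W$ be a real, radial Schwartz function on $\mathbb R^3$ with $\widehat W(0)\ne0$, where the Fourier transform is unitary. Write
$$\varphi^X=\varphi(\cdot-X),\qquad h^X=-\Delta+gW^X,\qquad h=h^0,\qquad \langle y\rangle=1+|y|.$$
For $M,\rho_0>0$, the Hamiltonian model of [2], with no external potential and boson mass $\frac12$, is
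$$\dot X=\frac PM,\qquad \dot P=\int(\nabla W)^X\big(2\sqrt{\rho_0}\operatorname{Re}\beta+g|\beta|^2\big)dx,\qquad i\dot\beta=h^X\beta+\sqrt{\rho_0}\,W^X. \tag{1}$$

### Previous results

Put
$$\Omega(\delta)=\frac1\pi\int_0^1\frac{(1-r)^{-1/2}}{1+(1-r)^{1/2}}\Big(\frac{r^{-1/2}-r^{-\delta}}{1-2\delta}+r^{1/2-\delta}\Big)dr,$$
and let $\delta^*\approx0.66$ be the point at which $\Omega$ reaches $1$, so that $\Omega(\delta)<1$ for $\delta<\delta^*$.

Fröhlich, Gang and Soffer [3] obtained the bound $P_t=O(t^{-1/2-\delta})$ for $g=0$, small data and $\delta<\delta^*$. Egli and Gang [1, Theorem 2.1] extended it to small $g$, in the following form.

> **(EG)** For each $\delta\in(\frac12,\delta^*)$ there are $g_0,\varepsilon_0>0$ with the following property. If $0\le g\le g_0$, $|P_0|\le\varepsilon_0$, $\|\langle x\rangle^5\beta_0\|_2\le\varepsilon_0$ and $\langle x\rangle^3\nabla\beta_0\in L^2$, then $P_t=O(t^{-1/2-\delta})$ and
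> $$\big\|\langle x\rangle^{-3}\big(\beta_t+\sqrt{\rho_0}(h^{X_t})^{-1}W^{X_t}\big)\big\|_2\to0.$$
> In particular, $X_t\to X_\infty$ and $\beta_t\to-\sqrt{\rho_0}(h^{X_\infty})^{-1}W^{X_\infty}\notin L^2$.

I know of no other proof of (EG). The survey [4] reports these results, and the later papers [5, 6, 7] concern an interacting gas.

### A necessary correction

Put $\kappa=2\rho_0/M$ and
$$D_0(z)=z+\frac\kappa3\int\frac{z\,|\widehat W(\xi)|^2}{z^2+|\xi|^4}\,d\xi,\qquad \operatorname{Re}z>0.$$
We shall see that $D_0(z)-z$ is the Laplace transform of an integrable function. It is therefore bounded and continuous on $\operatorname{Re}z\ge0$. The non-resonance condition is
$$D_0(i\omega)\ne0\quad\text{for all }\omega>0. \tag{NR}$$
This condition is not stated in [1], but it is used in Appendix B there, where $1/(ik+ZG(k+i0))$ is treated as regular for real $k\neq0$.

Since $2z/(z^2+\lambda^2)=(z-i\lambda)^{-1}+(z+i\lambda)^{-1}$, we have
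$$\operatorname{Re}D_0(z)\ge\operatorname{Re}z,\qquad \operatorname{Re}D_0(i\omega)=\tfrac13\kappa\pi^2\sqrt\omega\,|\widehat W(\sqrt\omega)|^2. \tag{2}$$
Hence (NR) holds in each of the following cases:

- $\widehat W$ has no zeros. This is the Wiener condition, assumed in [5].
- $W$ is arbitrary and $\kappa$ is small.
- $W$ decays exponentially, so that $\widehat W$ is analytic, and $\kappa$ avoids a countable set.

But (NR) can fail. For $\widehat W=(4-|\xi|^4)e^{-|\xi|^2/2}$,
$$D_0(2i)=2i\Big(1-\frac\kappa3\int(4-|\xi|^4)e^{-|\xi|^2}d\xi\Big)=2i\Big(1-\frac{\kappa\pi^{3/2}}{12}\Big),$$
which vanishes at $\kappa=12\pi^{-3/2}$.

### Results

**Theorem 1.** *Assume (NR) and let $\frac12<\delta<\delta^*$. There are $g_0,\varepsilon_0,C>0$ such that, if $|g|\le g_0$, $X_0\in\mathbb R^3$ and $\varepsilon:=|P_0|+\|\langle x\rangle^3\beta_0\|_2\le\varepsilon_0$, then for all $t\ge0$*
$$|P_t|\le C\varepsilon\langle X_0\rangle^{\delta-1/2}\langle t\rangle^{-1/2-\delta},$$
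$$\big\|\langle x-X_t\rangle^{-3}\big(\beta_t+\sqrt{\rho_0}(h^{X_t})^{-1}W^{X_t}\big)\big\|_2\le C\langle t\rangle^{-1/2}.$$
*Moreover, $X_t$ has a limit $X_\infty$, and $\beta_t\to-\sqrt{\rho_0}(h^{X_\infty})^{-1}W^{X_\infty}\notin L^2$ in the norm $\|\langle x\rangle^{-3}\cdot\|_2$.*

**Theorem 2.** *Suppose that (NR) fails. Let $g=0$ and $p>1$. There are data with $X_0=0$, $\beta_0$ Schwartz, and $|P_0|+\|\langle x\rangle^5\beta_0\|_2$ arbitrarily small, for which $P_t$ is not $O(t^{-p})$.*

Thus **(EG) is true for given $W,M,\rho_0$ if and only if (NR) holds**, and Theorem 1 proves it in every case where it is true. Theorem 1 also lowers the weight from $\langle x\rangle^5$ to $\langle x\rangle^3$, needs no derivative of $\beta_0$, and allows both signs of $g$.

### What is simpler

From [1, 3] we keep the linearized memory equation, its fundamental solution $K$, and the evaluation of constants by scaling. From [1] we keep the idea of freezing the Hamiltonian at the time of observation and using radial symmetry there. Two steps are new.

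1. **The force.** We Taylor-expand the rapidly decaying source, to first order only. The force is controlled by the odd part of the field, so every Taylor remainder is propagated with $t^{-5/2}$ decay. In [1] the long-range static field is expanded to an order $N_0\ge13$, which diverges as $\delta\downarrow\frac12$.
2. **The linear equation.** We solve for $tP_t$. This exhibits the required cancellation in one line, and only the leading term of $K$ is needed. In [1, 3] two integral equations are combined into a three-term operator, and $K$ is expanded with error $O(t^{-3/2})$.

An a priori bound then finishes the proof. We need no Lipschitz estimates for the remainders and no low-energy resolvent expansions. The only dispersive input is the explicit free propagator.

Sections 2–6 prove Theorem 1. Section 7 proves Theorem 2 and is not needed for Theorem 1.

## 2. Preliminaries

With $v=P/M$ and $b=\beta/\sqrt{\rho_0}$, system (1) becomes
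$$\dot X=v,\qquad \dot v=\kappa\int(\nabla W)^X\big(\operatorname{Re}b+\tfrac g2|b|^2\big)dx,\qquad i\dot b=-\Delta b+W^X(1+gb). \tag{3}$$
The nonlinear terms are locally Lipschitz on $\mathbb R^6\times L^2$, and $\|b_t\|_2\le\|b_0\|_2+|t|\|W\|_2$. So mild solutions exist for all $t\in\mathbb R$, are unique, and depend continuously on the data.

Throughout, $|g|$ is small and implicit constants are independent of $g$. Write $\|\varphi\|_\pm=\|\langle x\rangle^{\pm3}\varphi\|_2$, and let $\Pi\varphi(x)=\frac12(\varphi(x)-\varphi(-x))$ be the odd part of $\varphi$. Convolution in time is over $[0,t]$, and $\mathcal L$ denotes the Laplace transform. We often use
$$\int_0^t\langle t-s\rangle^{-\alpha}\langle s\rangle^{-\alpha'}ds\lesssim\begin{cases}\langle t\rangle^{-\alpha'},&\alpha>1,\ 0\le\alpha'\le\alpha,\\ \langle t\rangle^{1-\alpha-\alpha'},&0\le\alpha,\alpha'<1.\end{cases} \tag{4}$$

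The following local decay estimates are of a classical type [8].

**Lemma 3.** *For $t\ge0$,*
$$\|e^{-ith}\varphi\|_-\lesssim\langle t\rangle^{-3/2}\|\varphi\|_{L^1\cap L^2}\lesssim\langle t\rangle^{-3/2}\|\varphi\|_+,$$
$$\|\Pi e^{-ith}\varphi\|_-\lesssim\langle t\rangle^{-5/2}\|\varphi\|_+,\qquad \|\Pi(e^{-ith}-e^{it\Delta})\varphi\|_-\lesssim|g|\langle t\rangle^{-5/2}\|\varphi\|_+.$$

*Proof.* Let $g=0$. For $t\le1$ use unitarity. For $t\ge1$, the kernel $(4\pi it)^{-3/2}e^{i|x-y|^2/4t}$ is $O(t^{-3/2})$, and its odd part in $x$ is $O(t^{-5/2}|x||y|)$. Since $\langle x\rangle^{-2}\in L^2$, the bounds follow.

For $g\ne0$ use
$$e^{-ith}=e^{it\Delta}-ig\int_0^te^{i(t-s)\Delta}We^{-ish}ds. \tag{5}$$
Here $\|W\varphi\|_+\lesssim\|\varphi\|_-$, and $\Pi$ commutes with every factor. Take weighted suprema over a finite time interval. By (4), the integral can be absorbed in the left side when $g$ is small. This gives the first two estimates, and inserting the second into (5) gives the third. ∎

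**The static field.** As usual, $h^{-1}$ means $\lim_{\lambda\downarrow0}(h-i\lambda)^{-1}$. By Lemma 3,
$$q:=-h^{-1}W=-i\int_0^\infty e^{-ish}W\,ds$$
converges in $\|\cdot\|_-$ and is radial. The resolvent identity gives
$$q=-\frac1{4\pi|x|}*\big(W(1+gq)\big).$$
Taking imaginary parts gives $\|\operatorname{Im}q\|_-\lesssim|g|\|\operatorname{Im}q\|_-$, so $q$ is real. The same formula shows that $q$ is bounded. By elliptic regularity, so are all its derivatives.

Hence $W(1+gq)=W+O(g)$ in the Schwartz space $\mathcal S$. So $\widehat q$ is $|\xi|^{-2}$ times a Schwartz function that does not vanish at $0$. Therefore $q\notin L^2$ and $\nabla q\in H^2$. Differentiating $hq=-W$ gives
$$h\nabla q=-f,\qquad f:=(1+gq)\nabla W.$$
The components $f_j$ are real, odd Schwartz functions.

**The memory kernel.** Using the $L^2$ inner product, define
$$G(t)=\kappa\big(\partial_1q,\sin(th)\,\partial_1q\big),\qquad \gamma=G'.$$
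Then $G(0)=0$ and $\gamma'(t)=-\kappa(f_1,\sin(th)f_1)$. We write $G_0,\gamma_0$ for these functions at $g=0$.

By Lemma 3, $G''=O(\langle t\rangle^{-5/2})$ and $G''-G_0''=O(|g|\langle t\rangle^{-5/2})$. Since $G$ is bounded, it follows that $G'\to0$ and that $G$ has a limit. This limit is $0$, because the time average of $G$ tends to $0$ by the spectral theorem. Integrating from infinity, we get
$$|G^{(j)}(t)|\lesssim\langle t\rangle^{-1/2-j},\qquad |G^{(j)}(t)-G_0^{(j)}(t)|\lesssim|g|\langle t\rangle^{-1/2-j}\qquad(j=0,1,2). \tag{6}$$
The free kernel gives, for $t\ge1$,
$$\gamma_0(t)=\frac\kappa3\operatorname{Re}(W,e^{it\Delta}W)=-at^{-3/2}+O(t^{-5/2}),\qquad a:=\frac{\kappa\,(\int W)^2}{3\sqrt2\,(4\pi)^{3/2}}>0. \tag{7}$$
Note that $D_0(z)=z+\mathcal L\gamma_0(z)$.

## 3. The force

Put $p=\frac12+\delta$, so that $1<p<\frac32$. For a solution of (3) and $T\ge0$, define
$$\mu=\mu(T)=\max_{0\le t\le T}\langle t\rangle^p|v_t|,\qquad \sigma=\sigma(T)=\max_{0\le t\le T}\langle t\rangle|v_t|+\int_0^T|v_t|\,dt.$$
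Then
$$|X_t-X_s|\lesssim\frac{t-s}{\langle t\rangle}\min\big(\sigma,\ \mu\langle s\rangle^{1-p}\big),\qquad 0\le s\le t\le T. \tag{8}$$
Indeed, if $\langle s\rangle\ge\langle t\rangle/2$, bound the left side by $(t-s)\max_{[s,t]}|v|$. Otherwise $(t-s)/\langle t\rangle\ge\frac12$, and we bound it by $\int_s^t|v|$.

**Lemma 4.** *Suppose $\sigma,\varepsilon\le1$, and put $u_t=b_t^{-X_t}-q$. Then, on $[0,T]$, we have $\|u_t\|_-\lesssim\langle t\rangle^{-1/2}$ and*
$$\dot v+\gamma*v=\gamma(t)\int_0^tv_s\,ds+R, \tag{9}$$
*where*
$$|R_t-R^0_t|\lesssim\big(\varepsilon+(|g|+\sigma)\mu\big)\langle t\rangle^{-p-1/2},\qquad R^0_t:=\kappa\operatorname{Re}\int f\,e^{-ith}b_0^{-X_t}\,dx.$$

*Proof.* Fix $t\le T$ and put $Y_s=X_s-X_t$, so that $|Y_s|\le1$. The translated field $\tilde b_s=b_s^{-X_t}=(q+u_s)^{Y_s}$ solves
$$i\partial_s\tilde b=h\tilde b+W+S_s,\qquad S_s=(W^{Y_s}-W)(1+g\tilde b_s).$$
Taylor's formula gives
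$$S_s=-Y_s\cdot f+E_s,\qquad \|E_s\|_+\lesssim|Y_s|^2+|g|\,|Y_s|\,\|u_s\|_-. \tag{10}$$
Duhamel's formula and the definition of $q$ give
$$u_t=e^{-ith}\tilde b_0+i\int_t^\infty e^{-ish}W\,ds-i\int_0^te^{-i(t-s)h}S_s\,ds. \tag{11}$$

*The field.* We have $\|\tilde b_0\|_{L^1\cap L^2}\lesssim\varepsilon$. Also, (8) gives $\int_0^t\langle t-s\rangle^{-3/2}|Y_s|\,ds\lesssim\langle t\rangle^{-1/2}$. So Lemma 3 yields
$$\|u_t\|_-\lesssim\langle t\rangle^{-1/2}\Big(1+|g|\sup_{s\le T}\|u_s\|_-\Big).$$
The supremum is finite and $g$ is small, so $\|u_t\|_-\lesssim\langle t\rangle^{-1/2}$ on $[0,T]$.

*Its odd part.* The middle term of (11) is even. Hence, by Lemma 3, (8) and (4),
$$\|\Pi u_t\|_-\lesssim\varepsilon\langle t\rangle^{-3/2}+\int_0^t\langle t-s\rangle^{-5/2}|Y_s|\,ds\lesssim(\varepsilon+\mu)\langle t\rangle^{-p}.$$

*The force.* The radial field $q$ exerts no force, so (3) reads
$$\dot v_t=\kappa\operatorname{Re}\int f\,\Pi u_t\,dx+\frac{\kappa g}2\int\nabla W\,|u_t|^2dx.$$
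The odd part of $|u|^2$ is $2\operatorname{Re}\big(\overline{(u-\Pi u)}\,\Pi u\big)$. The last term is therefore bounded by
$$C|g|\,\|u_t\|_-\|\Pi u_t\|_-\lesssim|g|(\varepsilon+\mu)\langle t\rangle^{-p-1/2}.$$

Insert (11) and (10) into the first term. The initial field contributes $R^0_t$. By Lemma 3 and (8), the contribution of $E$ is at most a constant times
$$\frac{\sigma\mu}{\langle t\rangle^2}\int_0^t\frac{\langle s\rangle^{1-p}}{\langle t-s\rangle^{1/2}}ds+\frac{|g|\mu}{\langle t\rangle}\int_0^t\frac{\langle s\rangle^{1/2-p}}{\langle t-s\rangle^{3/2}}ds\lesssim(\sigma+|g|)\mu\langle t\rangle^{-p-1/2}.$$
Finally, by rotation invariance the matrix $(f_j,\sin(th)f_k)$ is a multiple of the identity. So the term $-Y_s\cdot f$ contributes
$$-\int_0^t\gamma'(t-s)Y_s\,ds=\gamma(t)(X_t-X_0)-(\gamma*v)(t).\qquad∎$$

## 4. The fundamental solution

Let $K$ solve $\dot K+\gamma*K=0$ with $K(0)=1$. By Gronwall's inequality, $|K(t)|\le e^{Ct}$. Its Laplace transform is $1/D$, where
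$$D(z)=z+\mathcal L\gamma(z)=z+z\,\mathcal LG(z).$$
By *the joint limit* we mean $t\to\infty$ and $g\to0$, with no relation between the two.

**Lemma 5.** *Assume (NR). Then $|K(t)|\lesssim\langle t\rangle^{-1/2}$, and $\sqrt t\,K(t)\to1/(2\pi a)$ in the joint limit.*

*Proof.* Suppose a function $\phi$ satisfies $|\phi(s)|+s|\phi'(s)|\le As^{-1/2}$ on $(0,\infty)$. For $\operatorname{Re}z\ge0$, $z\ne0$ and $r>0$, we have
$$\Big|\int_r^\infty e^{-zs}\phi(s)\,ds\Big|\le\frac{3A}{|z|\sqrt r},\qquad |\mathcal L\phi(z)|\le\frac{5A}{|z|^{1/2}}. \tag{12}$$
The first bound is one integration by parts. The second follows by splitting at $r=1/|z|$.

By (6), we may apply this to $G-G_0$ and to $t\gamma$. By (7), $G_0-2at^{-1/2}$ is integrable on $(0,\infty)$. Thus, on the closed right half-plane,
$$|D-D_0|\lesssim|g||z|^{1/2},\qquad |D'|\lesssim1+|z|^{-1/2},\qquad D_0(z)=2a\sqrt{\pi z}+O(|z|). \tag{13}$$
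The function $D_0-z$ is bounded, and by (2) and (NR) the only zero of $D_0$ is $z=0$. So $|D_0|\gtrsim|z|^{1/2}+|z|$. By (13), the same bound holds for $D$ when $g$ is small.

We may therefore move the Laplace inversion contour to the imaginary axis. After rescaling, this gives
$$\sqrt t\,K(t)=\frac1\pi\operatorname{Re}\int_0^\infty e^{i\omega}\phi_t(\omega)\,d\omega,\qquad \phi_t(\omega)=\frac1{\sqrt t\,D(i\omega/t)}.$$
The bounds on $D$ and $D'$ show that $|\phi_t|+\omega|\phi_t'|\lesssim\omega^{-1/2}$, uniformly in $t$ and $g$. By (12), $\sqrt t\,K(t)$ is bounded and the tails of the integral are uniformly small.

By (13), $\phi_t(\omega)\to(2a\sqrt{\pi i\omega})^{-1}$ in the joint limit. Apply dominated convergence on bounded intervals, and use $\int_0^\infty e^{i\omega}\omega^{-1/2}d\omega=\sqrt{\pi i}$. ∎

## 5. The linear estimate

We first compute the constant that decides the range of $\delta$. Let $\mathrm B$ be Euler's beta function, and put
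$$J(\alpha)=\int_0^1\big((1-\theta)^{-1/2}-1\big)\theta^{\alpha-1}d\theta,\qquad B=\mathrm B(\tfrac12,1-\delta),\qquad \Lambda=\frac{B\,J(\frac12-\delta)}{2\pi}.$$
By analytic continuation, $J(\alpha)=\mathrm B(\frac12,\alpha)-1/\alpha$ for $\alpha>-1$, $\alpha\neq0$. The recursion for $\mathrm B$ and the identity $\mathrm B(\frac12,\alpha)\,\mathrm B(\frac12,\alpha+\frac12)=\pi/\alpha$ give
$$J(-\tfrac12)=2,\qquad J(-\delta)=\frac{(2\delta-1)B+2}{2\delta},\qquad J(\tfrac12-\delta)=\frac{2(B-\pi)}{(2\delta-1)B}.$$
The first factor in the integrand of $\Omega$ equals $((1-r)^{-1/2}-1)/r$. Therefore
$$\pi\Omega=\frac{J(-\delta)-J(-\frac12)}{2\delta-1}+J(\tfrac12-\delta).$$
Substituting, we find
$$\Lambda-1=\frac{B-2\pi\delta}{\pi(2\delta-1)},\qquad \Omega-1=\frac{B-2\pi\delta}{\pi}\Big(\frac1{2\delta}+\frac1{\delta(2\delta-1)B}\Big).$$
For $\frac12<\delta<1$ these have the same sign. Hence $\Lambda<1$ for all $\delta\in(\frac12,\delta^*)$.

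**Lemma 6.** *Assume (NR), let $\frac12<\delta<\delta^*$, and let $|g|$ be small. Every $C^1$ solution $v$ of (9) on $[0,T]$ satisfies, uniformly in $T$,*
$$\mu:=\max_{t\le T}\langle t\rangle^p|v_t|\ \lesssim\ A:=|v_0|+\max_{t\le T}\langle t\rangle^{p+1/2}|R_t|.$$

*Proof.* Put $w_t=tv_t$ and $\ell(t)=-t\gamma(t)$. Since $\gamma*w=t(\gamma*v)+\ell*v$, multiplying (9) by $t$ gives
$$\dot w+\gamma*w=v+tR+\int_0^t\big(\ell(t-s)-\ell(t)\big)v_s\,ds,\qquad w_0=0. \tag{14}$$
The kernel in the integral vanishes at $s=0$. This is the cancellation we need.

By (14), $w$ is the convolution of $K$ with the right side. Lemma 5 and (4) give, for $t\ge1$,
$$t^p|v_t|\le C\mu t^{\delta-1}+CA+\mu\,t^{p-1}(|K|*I)(t), \tag{15}$$
where $I(t)=\int_0^t|\ell(t-s)-\ell(t)|\,s^{-p}ds$.

By (6), $|\ell'(t)|\lesssim t^{-3/2}$, so
$$\sqrt t\,|\ell(t-t\theta)-\ell(t)|\lesssim(1-\theta)^{-1/2}-1\qquad(0<\theta<1).$$
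By (6) and (7), $\sqrt t\,\ell(t)\to a$ in the joint limit. Consequently
$$t^\delta I(t)=\int_0^1\sqrt t\,|\ell(t-t\theta)-\ell(t)|\,\theta^{-p}d\theta$$
is bounded for $t>0$, and by dominated convergence it tends to $aJ(\frac12-\delta)$ in the joint limit. Lemma 5 and dominated convergence now give
$$t^{p-1}(|K|*I)(t)=\int_0^1\sqrt t\,|K(t-t\theta)|\;t^\delta I(t\theta)\,d\theta\longrightarrow\frac{aJ(\frac12-\delta)}{2\pi a}\int_0^1\frac{\theta^{-\delta}\,d\theta}{\sqrt{1-\theta}}=\Lambda.$$

Since $\delta<1$ and $\Lambda<1$, (15) shows that there are $t_0$ and $g_0$, independent of $v$ and $T$, such that
$$\langle t\rangle^p|v_t|\le\tfrac12(1+\Lambda)\mu+CA\qquad(t_0\le t\le T,\ |g|\le g_0).$$
For $t\le t_0$, Gronwall's inequality applied to (9) gives $|v_t|\lesssim A$. Take the maximum over $t$ and absorb $\frac12(1+\Lambda)\mu$. ∎

## 6. Proof of Theorem 1

**The initial field.** Put $L=\langle X_0\rangle$. We claim that, as long as $\sigma\le1$,
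$$|R_t^0|\lesssim\varepsilon\min\big(L\langle t\rangle^{-5/2},\ L^{-1}\langle t\rangle^{-1/2}\big). \tag{16}$$
For $X_0=0$ this is immediate from Lemma 3. The following argument serves only to make $\varepsilon_0$ independent of $X_0$.

For odd $\varphi\in\mathcal S$,
$$|e^{it\Delta}\varphi(x)|\lesssim\min\big(\langle x\rangle\langle t\rangle^{-5/2},\ \langle x\rangle^{-1}\langle t\rangle^{-1/2}\big),$$
with a constant bounded by a Schwartz seminorm of $\varphi$. The first bound comes from the odd part of the free kernel, and the second from $xe^{it\Delta}=e^{it\Delta}(x-2it\nabla)$.

Apply Lemma 3 to the odd Schwartz functions $h^kf$, $k\ge0$. Interior elliptic estimates then give $We^{-ish}f=O(\langle s\rangle^{-5/2})$ in $\mathcal S$. By (5) and (4), $e^{-ith}f$ obeys the same pointwise bound as $e^{it\Delta}\varphi$. Since $h$ is real,
$$R_t^0=\kappa\operatorname{Re}\int(e^{-ith}f)(x-X_t)\,b_0(x)\,dx.$$
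Now (16) follows from $\langle x-X_t\rangle^{\pm1}\lesssim L^{\pm1}\langle x\rangle$ and $\|\langle x\rangle b_0\|_1\lesssim\varepsilon$.

**The bootstrap.** As long as $\sigma(T)\le1$, Lemmas 4 and 6 and (16) give
$$\mu(T)\lesssim\varepsilon+\varepsilon L^{-1}\min(\langle T\rangle,L)^p+\big(|g|+\sigma(T)\big)\mu(T).$$
Fix $\sigma_0\in(0,1]$ and $g_0$ so small that the last term can be absorbed whenever $\sigma(T)\le\sigma_0$. For every $t$ with $\sigma(t)\le\sigma_0$, we obtain
$$|v_t|\lesssim\varepsilon\big(\langle t\rangle^{-p}+L^{-1}\langle t/L\rangle^{-p}\big). \tag{17}$$
Both terms in the bracket are $O(\langle t\rangle^{-1})$ and have bounded integrals, uniformly in $L\ge1$. So $\sigma(T)\le\sigma_0$ implies $\sigma(T)\le C\varepsilon$.

The function $\sigma$ is continuous and nondecreasing, and $\sigma(0)=|v_0|$. Hence, if $\varepsilon_0$ is small, $\sigma(T)\le\sigma_0$ for all $T$. Thus (17) and the bound $\|u_t\|_-\lesssim\langle t\rangle^{-1/2}$ hold for all $t$. They give the two estimates of Theorem 1.

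Since $p>1$, $X_t$ converges to some $X_\infty$. In particular, the weights $\langle x-X_t\rangle$ and $\langle x\rangle$ are comparable uniformly in $t$. Finally, $\|q^{X_t}-q^{X_\infty}\|_\infty\lesssim|X_t-X_\infty|\to0$, and $q\notin L^2$ by Section 2. ∎

## 7. Proof of Theorem 2

Let $g=0$ and suppose that $D_0(i\omega_0)=0$ for some $\omega_0>0$. We may assume $1<p<\frac32$. We show that two decaying solutions cannot differ by a small kick given at a late time.

**The equation for the path.** Since $g=0$,
$$b_t=e^{it\Delta}b_0-i\int_0^te^{i(t-s)\Delta}W^{X_s}ds. \tag{18}$$
In particular, the flow of (3) consists of homeomorphisms of the Fréchet space $\mathbb R^6\times\mathcal S$. Inserting (18) into (3) gives
$$\dot v_t=\Phi(t,X_t)+\int_0^t\Psi(\tau,X_t-X_{t-\tau})\,d\tau,$$
where, with convolutions taken in space,
$$\Phi(t,\cdot)=-\kappa\operatorname{Re}\nabla e^{it\Delta}(W*b_0),\qquad \Psi(t,\cdot)=-\kappa\operatorname{Im}\nabla e^{it\Delta}(W*W).$$
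Differentiating the free kernel shows that $\Phi$, $\Psi$ and all their derivatives are $O(\langle t\rangle^{-5/2})$ on bounded subsets of $\mathbb R^3$.

The function $\Psi(\tau,\cdot)$ is odd, and by (7) its linear part is $\gamma'(\tau)Y$. So $N(\tau,Y):=\Psi(\tau,Y)-\gamma'(\tau)Y$ satisfies, for bounded $Y$,
$$|\nabla_Y^jN(\tau,Y)|\lesssim\langle\tau\rangle^{-5/2}|Y|^{3-j}\qquad(j=1,2).$$
After an integration by parts, the equation for the path is
$$\dot v+\gamma*v=\gamma(t)(X_t-X_0)+\Phi(t,X_t)+\int_0^tN(\tau,X_t-X_{t-\tau})\,d\tau. \tag{19}$$

**The kick.** Suppose Theorem 2 is false. By translation invariance, $\sup_{t\ge0}\langle t\rangle^p|v_t|$ is then finite for all data in a nonempty open subset of $\mathbb R^6\times\mathcal S$. This supremum is lower semicontinuous in the data. By Baire's theorem, it is bounded by some $n$ on a nonempty open set $U$. Fix a solution $(X,v,b)$ with data in $U$.

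Given $T\ge1$, change the velocity at time $T$ by a vector $\eta\ne0$. Choose $\eta$ so small that the new solution, continued back to time $0$, still has data in $U$. Let $\tilde X$ be the path that follows $X$ on $[0,T]$ and the new solution afterwards. Its velocity satisfies $|\tilde v_t|\le n\langle t\rangle^{-p}$. For $t>T$ the new field is given by (18) with the path $\tilde X$ and the original $b_0$. So $\tilde X$ satisfies (19) for $t>T$, with the same $\Phi$.

Put $y=\tilde v-v$, $Z=\tilde X-X$ and $m=\sup|y|$. Then $0<m<\infty$, $y\in L^1$ and $|Z_t|\le mt$. Subtracting the two versions of (19) gives
$$\dot y+\gamma*y=F\quad(t>T),\qquad y_{T+}=\eta,\qquad y=0\text{ on }[0,T).$$
Here $F$ is the difference of the right sides. It is locally Lipschitz and vanishes on $[0,T]$. From now on, constants are independent of $T$ and $\eta$, and $o(1)$ refers to $T\to\infty$, uniformly in $t\ge T$.

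**Bounds on $F$.** We claim that
$$|F(t)|\le(a+o(1))\,m\,t^{-1/2},\qquad |F'(t)|\lesssim m\,t^{-3/2}. \tag{20}$$
The term $\gamma Z$ satisfies both bounds, by (6) and (7). The difference of the $\Phi$ terms and its derivative are $O(mt^{-3/2})$.

For the $N$ terms, write $s=t-\tau$, $Y=X_t-X_s$ and $\tilde Y=\tilde X_t-\tilde X_s$. By (8),
$$|Y|+|\tilde Y|\lesssim\tau t^{-1}\langle s\rangle^{1-p}.$$
Also $|\tilde Y-Y|\le m\tau$. At fixed $\tau$, we have $|\partial_tY|\lesssim\langle s\rangle^{-p}$ and $|\partial_t(\tilde Y-Y)|\le2m$. Hence $Q=N(\tau,\tilde Y)-N(\tau,Y)$ satisfies
$$|Q|\lesssim mt^{-3/2}\langle s\rangle^{2-2p},\qquad |\partial_tQ|\lesssim m\langle\tau\rangle^{-1/2}\big(t^{-2}+t^{-1}\langle s\rangle^{-p}\big).$$
So $\int_0^tQ\,d\tau=O(mt^{3/2-2p})=o(1)\,mt^{-1/2}$. Its derivative, including the boundary term at $\tau=t$, is $O(mt^{-3/2})$. This proves (20), and in particular $\|F'\|_1\lesssim mT^{-1/2}$.

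**Use of the resonance.** For $\operatorname{Re}z>0$,
$$D_0(z)\,\mathcal Ly(z)=\eta e^{-zT}+z^{-1}\mathcal L(F')(z).$$
Let $z\to i\omega_0$. Since $y\in L^1$, the left side tends to $0$. Therefore
$$|\eta|\lesssim mT^{-1/2}. \tag{21}$$

**The contradiction.** We have $y_t=K(t-T)\eta+(K*F)(t)$ for $t>T$. To control $K$ without (NR), we use the Herglotz representation theorem [9, §3.4]. It says that if $H$ is holomorphic on $\operatorname{Re}z>0$, with $\operatorname{Re}H>0$ and $|H(z)|\le1/\operatorname{Re}z$, then $H(z)=\int(z-i\omega)^{-1}d\nu(\omega)$ for a finite positive measure $\nu$. Moreover, $\nu$ is the weak limit of $\pi^{-1}\operatorname{Re}H(\lambda+i\omega)\,d\omega$ as $\lambda\downarrow0$.

By (2), this applies to $H=1/D_0$. So $K(t)=\int e^{i\omega t}d\nu(\omega)$, and $K$ is bounded. The estimates (13) did not use (NR). They give $|D_0(z)|\gtrsim|z|^{1/2}$ near $0$. Hence $\nu$ has the density $\pi^{-1}\operatorname{Re}\big(1/D_0(i\omega)\big)$ on a neighbourhood of $0$.

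Take a smooth even cutoff $\chi$ supported in that neighbourhood and equal to $1$ near $0$. Split $K=K_1+K_2$ according to $\nu=\chi\nu+(1-\chi)\nu$. The rescaling argument of Lemma 5 shows that $\sqrt t\,K_1(t)$ is bounded and tends to
$$\frac2\pi\int_0^\infty\frac{\cos\omega}{2a\sqrt{2\pi\omega}}\,d\omega=\frac1{2\pi a}.$$
With (20) and dominated convergence, this gives
$$|(K_1*F)(t)|\le\Big(\frac{a\,\mathrm B(\frac12,\frac12)}{2\pi a}+o(1)\Big)m=\big(\tfrac12+o(1)\big)m.$$

The finite measure $(1-\chi)\nu$ is supported away from $0$, so $K_2$ has a bounded primitive. Integrating by parts gives $|K_2*F|\lesssim\|F'\|_1\lesssim mT^{-1/2}$.

Combining these bounds with (21), we get $m\le(\frac12+o(1))m$. Since $0<m<\infty$, this is impossible for large $T$. ∎
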